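\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\dist}{\mathbf{d}}
\newcommand{\dW}{\dist_{\mathrm{Was}}}
\newcommand{\dK}{\dist_{\mathrm{Kol}}}
\newcommand{\dHam}{\dist_{\mathrm{Ham}}}
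\newcommand{\cut}[1]{\|#1\|_\square}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lloc}{\lambda_{\mathrm{loc}}}

\title{A short proof of quantitative central limit theorems\\ for exponential random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Winstein proved that the edge count of a ferromagnetic exponential random graph model (ERGM) is within $n^{-1/2+\eps}$ of a Gaussian, in Wasserstein and Kolmogorov distance, at all non-critical parameters with a unique phase, including those at low temperature. We give a short proof of this theorem, with error $O(n^{-1/2}\log n)$. The only fact about ERGMs that we import is their macroscopic description, due to Chatterjee and Diaconis.

The proof couples the model with its tilt by the test function in Stein's method, choosing a coupling that is stationary for Glauber dynamics. The two graphs then lie between the same two Erd\H{o}s--R\'enyi graphs, and one step of the dynamics bounds their distance. The argument applies unchanged to each non-critical phase at coexistence. It also applies to the degree of a vertex, where it improves Winstein's error $n^{-1/4+\eps}$ to $O(n^{-1/2}\log n)$.
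\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

An \emph{exponential random graph model} (ERGM) gives each simple graph $x$ on $[n]$ a probability
\begin{equation}\label{eq:gibbs}
  \P[\widetilde X=x]\propto e^{n^2\sH(x)},
\end{equation}
where $\sH$ is the \emph{Hamiltonian}. When $\sH$ rewards copies of fixed small graphs, the edges are dependent, but at large scales a sample still resembles an Erd\H{o}s--R\'enyi graph. The fluctuations around this picture were determined by Winstein \cite{Win}, at both high and low temperature. This article reproves his central limit theorems (CLTs) by a shorter route, and makes three contributions.
\begin{enumerate}
\item We derive the CLT for the edge count from three standard results: the macroscopic theory of \cite{CD}, the bounded differences inequality, and the classical bounds on solutions of Stein's equation. We use no mixing time estimate, Poincar\'e inequality or FKG inequality.
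\item Phase coexistence needs no additional argument, and no restriction on the graphs in $\sH$.
\item The same proof gives the CLT for a vertex degree, at a rate that is optimal up to a logarithm.
\end{enumerate}

\subsection{Problem setup and related works}

\subsubsection{Definition of the Hamiltonian}

We view a graph $x$ as a $\{0,1\}$-valued function on the set $\binom{[n]}2$ of pairs, and put $x(u,u)=0$. Let $\sE(x)$ be its number of edges and $\deg_v(x)$ the degree of $v$. Let $\sN_G(x)$ count the homomorphisms, injective or not, from $G$ to $x$.

Fix simple graphs $G_j=(\cV_j,\cE_j)$ for $0\le j\le K$, with $G_0$ a single edge. Write $\sv_j=|\cV_j|$ and $\se_j=|\cE_j|$, and let $\sd_\rho$ be the degree of $\rho\in\cV_j$. A \emph{ferromagnetic} Hamiltonian is
\[
  \sH(x)=\sum_{j=0}^K\beta_j\,n^{-\sv_j}\sN_{G_j}(x),\qquad \beta_0\in\R,\quad \beta_1,\dots,\beta_K\ge0 .
\]
Isolated vertices and edgeless graphs do not affect \eqref{eq:gibbs}, so we assume there are none.

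\subsubsection{Macroscopic behavior}

For $q\in[0,1]$ define
\[
  \sH(q)=\sum_{j=0}^K\beta_jq^{\se_j},\qquad I(q)=\tfrac12q\log q+\tfrac12(1-q)\log(1-q),\qquad L_\beta=\sH-I .
\]
Let $M_\beta\subset(0,1)$ be the finite set of global maximizers of $L_\beta$, and let $U_\beta$ consist of those at which $L_\beta''<0$. By \cite{CD}, a sample from \eqref{eq:gibbs} is typically close to some $p\in M_\beta$ in the \emph{cut distance}
\[
  \cut{x-p}=n^{-2}\max_{T,T'\subseteq[n]}\Big|\sum_{u\in T,\,v\in T'}(x(u,v)-p)\Big| .
\]
Throughout, we fix $p\in U_\beta$ and $\eta>0$ such that $|q-p|>\eta$ for all other $q\in M_\beta$. We let $X$ have the law
\[
  \mu(x)\propto e^{n^2\sH(x)}\,\one\{\cut{x-p}<\eta\}.
\]
If $M_\beta=U_\beta=\{p\}$ we may take $\eta=2$, and then $\mu$ is the full measure \eqref{eq:gibbs}.

\subsubsection{Central limit theorems}

CLTs were proved for the two-star model in \cite{MX} and for the edge--triangle model in \cite{BCM}. Fang, Liu, Shao and Zhao \cite{FLSZ} obtained the first rates, for general models in the subcritical (high-temperature) regime.

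Winstein \cite{Win} reached low temperature by bounding the five error terms in a general theorem of \cite{FLSZ}. The main step is a variance bound for a subgraph count minus a multiple of the edge count, extending an estimate of \cite{SS}. It combines a concentration inequality for Markov chains \cite{BBL} with the contraction and metastability results of \cite{BBS,BNN} and the concentration and moment estimates of \cite{WinC}. At phase coexistence, \cite{Win} requires the $G_j$ to be forests. Mukherjee and Winstein \cite{MW} removed that requirement by adding an approximate FKG inequality to the argument.

Sharper rates for the edge count have since appeared, for Hamiltonians built from injective counts. Liu, Liu and Lu \cite{LLL} prove the optimal rate $n^{-1}$ in the subcritical regime. Miao and Zhao \cite{MZ} treat critical models through cumulant expansions, and remark that their method also gives $n^{-1}$ when $M_\beta=U_\beta=\{p\}$. We do not recover that rate.

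\subsection{Statement of results}

Let $Z$ be a standard Gaussian. The distances $\dW(W,Z)$ and $\dK(W,Z)$ are the suprema of $|\E\psi(W)-\E\psi(Z)|$ over $1$-Lipschitz functions $\psi$ and over indicators of half-lines $(-\infty,s]$, respectively. Set
\[
  \lambda=2p(1-p)\sum_{j=1}^K\beta_j\se_j(\se_j-1)p^{\se_j-2},\qquad
  \lloc=p(1-p)\sum_{j=1}^K\beta_jp^{\se_j-2}\sum_{\rho\in\cV_j}\sd_\rho(\sd_\rho-1).
\]
We have $L_\beta''(p)=(\lambda-1)/(2p(1-p))$, while $\sd_\rho\le\se_j$ and $\sum_\rho\sd_\rho=2\se_j$. Hence $0\le\lloc\le\lambda<1$. In all statements, $n$ is large and $C$ does not depend on $n$.

\subsubsection{Global results}

The following theorem contains \cite[Theorem 1.1]{Win}.

\begin{theorem}\label{thm:global}
Let $\sigma_n^2=p(1-p)\binom n2/(1-\lambda)$. For both $\dist=\dW$ and $\dist=\dK$,
\[
  \dist\Big(\frac{\sE(X)-\E[\sE(X)]}{\sigma_n},Z\Big)\le \frac{C\log n}{\sqrt n}.
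\]
\end{theorem}

\subsubsection{Local results}

\begin{theorem}\label{thm:local}
Let $\varsigma_n^2=p(1-p)(n-1)/(1-\lloc)$ and $v\in[n]$. For both $\dist=\dW$ and $\dist=\dK$,
\[
  \dist\Big(\frac{\deg_v(X)-\E[\deg_v(X)]}{\varsigma_n},Z\Big)\le \frac{C\log n}{\sqrt n}.
\]
\end{theorem}

The bound in \cite[Theorem 1.3]{Win} is $n^{-1/4+\eps}$. Only the logarithm in Theorem \ref{thm:local} could be improved, because the normalized degree lies on a lattice of spacing $1/\varsigma_n$. The subgraph count CLTs of \cite{Win} also follow; see Corollary \ref{cor:subgraph}.

\subsubsection{Phase coexistence and criticality}

Both theorems allow $|M_\beta|>1$, with arbitrary graphs $G_j$. As in \cite{Win,MW}, critical maximizers $p\in M_\beta\setminus U_\beta$ are excluded.

\subsection{Proof ideas}

Let $m_e(X)$ be the probability that $e$ is present given the other edges, ignoring the conditioning in $\mu$. Let $g$ be a test function of the edge count. Conditioning on all edges but one, as in the method of exchangeable pairs \cite{Stein}, gives an approximate Gaussian integration by parts formula for $\Cov[\sE-\sum_em_e,g]$. Now write
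\[
  \sum_em_e=\lambda\sE+R .
\]
As with the H\'ajek projections of \cite{SS,FLSZ,Win}, the point is that flipping an edge typically changes $R$ by only about $n^{-1/2}$. It remains to deduce that $\Cov[R,g]$ is small.

This covariance is proportional to $\E R(X')-\E R(X)$, where the law of $X'$ is $\mu$ tilted by $g$. We couple $X$ and $X'$ so that the \emph{pair} is stationary under Glauber dynamics. This one choice has two consequences. First, both graphs lie between the same two Erd\H{o}s--R\'enyi graphs, of densities $p\pm O(n^{-1/2}\log n)$, so every graph on a shortest path from $X$ to $X'$ is typical. Second, one step of the dynamics leaves their expected distance unchanged, which is an equation that bounds this distance. We never need to know that the dynamics mixes.

Each ingredient has a precedent. Coupling the dynamics of a measure and of its tilt is Holley's idea \cite{Hol}, and was used for ERGM phases in \cite{MW}, there together with a mixing argument. Our covariance bound is a version, on typical graphs, of Dobrushin's comparison argument \cite{Dob} and F\"ollmer's covariance estimate \cite{Fol}; see also \cite{RR}. Trapping the dynamics by iterating the mean-field map follows the burn-in analysis of \cite{BBS}. The iteration starts from a crude estimate that is essentially the cavity lemma of \cite{BNN}, and a related one-vertex analysis appears in \cite{MZ}. We prove all of these steps in the forms we need.

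\subsection{Outline of the paper}

Section \ref{sec:review} recalls the macroscopic theory and computes the local fields in $\cG(n,q)$. Section \ref{sec:coupling} proves the covariance bound. Section \ref{sec:stein} applies Stein's method.

\section{Review of the exponential random graph model}\label{sec:review}

Put
\[
  \delta=n^{-1/2}\log n .
\]
An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability at most $Ce^{-c\log^2n}$. We freely intersect polynomially many such events. The exceptional event contributes $O(n^{-1})$ to the mean of any polynomially bounded variable. Constants may depend on the model, on $p$ and on $\eta$.

\subsection{Leading-order behavior}

Graphons are symmetric measurable functions $[0,1]^2\to[0,1]$, considered in the cut metric; see \cite{Lov}. Graphs and constants are special cases, and the distance from $x$ to $p$ is $\cut{x-p}$. The function $\sH$ extends continuously to graphons, and $I$ extends by integration.

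\begin{theorem}[{\cite[Theorems 3.2 and 4.1]{CD}}]\label{thm:CD}
Let $\sT$ be a bounded continuous function of graphons, and let $s>0$. Under the law proportional to $e^{n^2\sT(x)}$, the cut distance from $x$ to the set of maximizers of $\sT-I$ exceeds $s$ with probability at most $Ce^{-cn^2}$, where $C,c>0$ depend on $\sT$ and $s$. For ferromagnetic $\sH$, the maximizers of $\sH-I$ are the constants in $M_\beta$.
\end{theorem}

As in \cite{Win}, apply this to a penalized Hamiltonian, $\sT=\sH-(\cut{\cdot-p}-\eta)_+$. The only maximizer of $\sT-I$ is $p$. So the ball $\cut{x-p}<\eta$ has probability tending to one, and conditioning on it gives $\mu$. Therefore
\begin{equation}\label{eq:LLN}
  \text{for each fixed } s>0,\qquad \cut{X-p}\le s\quad\text{w.o.p.}
\end{equation}

We also use the standard counting lemma. Let $(\cV,\cE)$ be a simple graph, let $w_\rho:[n]\to[0,1]$ be weights, and let $(i_\rho)_{\rho\in\cV}$ be independent and uniform in $[n]$. For every graph $y$,
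\begin{equation}\label{eq:counting}
  \Big|\E\Big[\prod_{\rho\in\cV}w_\rho(i_\rho)\prod_{\rho\rho'\in\cE}y(i_\rho,i_{\rho'})\Big]-p^{|\cE|}\prod_{\rho\in\cV}\E[w_\rho(i_\rho)]\Big|\le|\cE|\,\cut{y-p}.
\end{equation}
To see this, replace the factors $y(i_\rho,i_{\rho'})$ by $p$ one at a time. Given the other indices, the remaining factors form a product of a $[0,1]$-valued function of $i_\rho$ and one of $i_{\rho'}$. So each replacement costs at most $\cut{y-p}$.

\subsection{Local fields}

Let $x^{\pm e}$ be $x$ with the edge $e$ added or removed, and let $\partial_eg(x)=g(x^{+e})-g(x^{-e})$. With $\varphi(z)=e^z/(1+e^z)$, define
\[
  h_e(x)=n^2\partial_e\sH(x),\qquad m_e(x)=\varphi(h_e(x)),\qquad \varphi_\beta(q)=\varphi(2\sH'(q)).
\]
The equation $L_\beta'(p)=0$ reads $2\sH'(p)=\log\frac p{1-p}$. Hence $\varphi_\beta(p)=p$ and $\varphi_\beta'(p)=\lambda$.

For a law $\nu$ on graphs, let $\pi^\nu_e(x)$ be the conditional probability that $e$ is present, given that the other edges agree with $x$. We have $\pi^\mu_e(x)=m_e(x)$ whenever $\cut{x-p}<\eta/2$. So \eqref{eq:LLN} gives
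\begin{equation}\label{eq:boundary}
  \pi^\mu_e(X)=m_e(X)\quad\text{for all } e,\quad\text{w.o.p.}
\end{equation}

Grouping maps $\cV_j\to[n]$ by the image $A$ of $\cE_j$ gives $n^2\sH(x)=\sum_Ac_A\prod_{e\in A}x(e)$. The sets $A$ have bounded size, and $c_A\ge0$ if $|A|\ge2$. Thus $h_e$ and $\partial_{e'}h_e$ are increasing functions of $x$. Moreover $\partial_eh_e=0$, and for $e'\ne e$,
\begin{equation}\label{eq:J}
  0\le\partial_{e'}h_e(x)\le J_{ee'}:=\sum_{A\ni e,e'}c_A\le Cn^{2-|e\cup e'|},
\end{equation}
since only $O(n^{\sv_j-|e\cup e'|})$ maps cover the vertices of $e\cup e'$.

To prove both theorems at once, let $D$ denote either the set of all pairs, with $\lambda_D=\lambda$, or the set of pairs containing $v$, with $\lambda_D=\lloc$. Define
\[
  S_D(x)=\sum_{e\in D}x(e),\qquad k^D_e(x)=\sum_{e'\in D}\partial_eh_{e'}(x),\qquad \kappa_D(q)=\sum_{j=1}^K\beta_j\omega_jq^{\se_j-2},
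\]
where $\omega_j=2\se_j(\se_j-1)$ in the first case and $\omega_j=\sum_{\rho\in\cV_j}\sd_\rho(\sd_\rho-1)$ in the second. Then $\kappa_D$ is a polynomial and $p(1-p)\kappa_D(p)=\lambda_D$. Call a graph $y$ \emph{$q$-typical} if, for both choices of $D$ and all $e\in D$,
\begin{equation}\label{eq:typical}
  |h_e(y)-2\sH'(q)|\le\delta,\qquad |k^D_e(y)-\kappa_D(q)|\le\delta,\qquad \big|S_D(y)/|D|-q\big|\le\delta .
\end{equation}
All three statistics are increasing in $y$.

\begin{lemma}\label{lem:typical}
A sample from $\cG(n,q)$ is $q$-typical w.o.p., uniformly in $q\in[0,1]$.
\end{lemma}

\begin{proof}
Flipping $e'\neq e$ changes $h_e$ and $k^D_e$ by at most $CJ_{ee'}$, since each $A\ni e,e'$ contributes at most $|A|c_A$. Flipping $e$ changes neither. By \eqref{eq:J}, $\sum_{e'\ne e}J_{ee'}^2\le C/n$. The squared increments of $S_D/|D|$ also sum to at most $C/n$. The bounded differences inequality \cite{McD} says that a function of independent bits with increments at most $c_i$ deviates from its mean by more than $t$ with probability at most $2\exp(-2t^2/\sum c_i^2)$. So each statistic is within $\delta/2$ of its mean w.o.p.

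It remains to check that the means of $h_e$ and $k_e^D$ are $2\sH'(q)+O(1/n)$ and $\kappa_D(q)+O(1/n)$. Non-injective maps contribute $O(1/n)$. There are $2\se_jn^{\sv_j-2}(1+O(1/n))$ injective maps of $G_j$ that use $e$. Each adds $\beta_jn^{2-\sv_j}q^{\se_j-1}$ to the mean of $h_e$. It adds $\beta_jn^{2-\sv_j}q^{\se_j-2}$ to the mean of $k^D_e$ for each of its other edges in $D$. In the first case there are $\se_j-1$ such edges. In the second, a fraction $\sd_\rho/2\se_j$ of the maps send $\rho$ to $v$, and these have $\sd_\rho-1$ such edges.
\end{proof}

\section{Concentration and coupling}\label{sec:coupling}

\subsection{A crude estimate}

We first show that all the $m_e(X)$ are close to $p$, by conditioning on everything but the edges at one vertex.

\begin{lemma}\label{lem:crude}
For each fixed $\eps>0$, w.o.p.\ $|m_e(X)-p|\le\eps$ for all $e$.
\end{lemma}

\begin{proof}
\emph{A scalar inequality.} Let
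\[
  \Psi(q)=\sum_{j=0}^K\beta_j\sum_{\rho\in\cV_j}q^{\sd_\rho}p^{\se_j-\sd_\rho}.
\]
This function is convex, with $\Psi'(p)=2\sH'(p)$ and $p(1-p)\Psi''(p)=\lloc$. Write $\widehat F(q)=F(q)-F(p)-F'(p)(q-p)$. Then $\Delta=2\widehat I$ is the relative entropy of Bernoulli$(q)$ with respect to Bernoulli$(p)$. Since $p$ is a global maximizer of $L_\beta$, we have $2\widehat\sH\le\Delta$. By the AM--GM inequality,
\[
  q^{\sd}p^{\se-\sd}\le\tfrac{\sd}{\se}\,q^{\se}+\big(1-\tfrac{\sd}{\se}\big)p^{\se},
\]
and the two sides agree to first order at $q=p$. Summing over vertices gives $\widehat\Psi\le2\widehat\sH$. If some $G_j$ with $\beta_j>0$ has at least two edges, it has a vertex with $0<\sd_\rho<\se_j$, so the inequality is strict for $q\ne p$. Otherwise $\widehat\Psi=0$. In either case $\widehat\Psi/\Delta<1$ on $[0,1]\setminus\{p\}$, and this ratio tends to $\lloc<1$ at $p$. By compactness there is $\alpha\in(0,1)$ with
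\begin{equation}\label{eq:gap}
  0\le\widehat\Psi\le\alpha\Delta\quad\text{on }[0,1].
\end{equation}

\emph{The edges at one vertex.} Fix any vertex $v$. Let $z\in\{0,1\}^{[n]\setminus\{v\}}$ record the edges of $X$ at $v$, and let $q=|z|/(n-1)$. Let $y$ be $X$ with those edges removed, and let $s=\cut{y-p}$, which is within $2/n$ of $\cut{X-p}$. Only $O(n^{\sv_j-2})$ homomorphisms of $G_j$ send two or more vertices to $v$. To count those that send only $\rho$ to $v$, apply \eqref{eq:counting} to $G_j-\rho$, with weight $z$ on the neighbors of $\rho$. This gives
\[
  n^2\sH(X)=n^2\sH(y)+(n-1)\Psi(q)+O(sn+1).
\]
If $s<\eta/2$, the conditioning in $\mu$ allows every $z$. Let $\Q$ be the product Bernoulli$(p)$ law. As $\Psi'(p)=\log\frac p{1-p}$, the law of $z$ given $y$ has a $\Q$-density proportional to $\exp\big((n-1)\widehat\Psi(q)+O(sn+1)\big)$. The normalizing constant is at least $e^{-O(sn+1)}$, because $\widehat\Psi\ge0$.

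Each of the $n$ possible values of $q$ has $\Q$-probability at most $e^{-(n-1)\Delta(q)}$, so $\E_\Q[e^{(n-1)\Delta(q)}]\le n$. By \eqref{eq:gap} and H\"older's inequality, every set $B$ satisfies
\[
  \P[z\in B\mid y]\le e^{C(sn+1)}\,\E_\Q\big[e^{\alpha(n-1)\Delta(q)}\one_B\big]\le e^{C(sn+1)}\,n^{\alpha}\,\Q(B)^{1-\alpha}.
\]
Take $B=\{|\sum_{w\in T}(z(w)-p)|>\eps n\}$, where $T$ is either $[n]\setminus\{v\}$ or the neighborhood in $y$ of another vertex. Then $\Q(B)\le2e^{-2\eps^2n}$. By \eqref{eq:LLN}, w.o.p.\ $s<\eta/2$ and $Cs\le(1-\alpha)\eps^2$, in which case the bound above is exponentially small in $n$. Hence w.o.p.\ all degrees of $X$ are $(p+O(\eps))n$, and all pairs of vertices have $(p^2+O(\eps))n$ common neighbors. The constants in $O(\eps)$ do not depend on $\eps$.

\emph{The local fields.} Let $e=\{u,v\}$. Up to $O(1/n)$, the field $h_e(X)$ is a sum over $j$ and over the $2\se_j$ oriented edges $(\rho,\rho')$ of $G_j$. Each term is $\beta_j$ times the probability that a uniform map with $\rho\mapsto u$ and $\rho'\mapsto v$ sends the other edges of $G_j$ to edges of $X$. Apply \eqref{eq:counting} to $G_j-\rho-\rho'$. Each weight is $1$, $X(u,\cdot)$, $X(v,\cdot)$ or $X(u,\cdot)X(v,\cdot)$, and we have just estimated their means. Since also $\cut{X-p}\le\eps$ w.o.p., each probability is $p^{\se_j-1}+O(\eps)$. Thus $h_e(X)=2\sH'(p)+O(\eps)$ and $m_e(X)=p+O(\eps)$. As $\eps$ was arbitrary, the lemma follows.
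\end{proof}

\subsection{Sandwiching between Erd\H{o}s--R\'enyi graphs}

Let $e_1,e_2,\dots$ be uniform pairs and let $\xi_1,\xi_2,\dots$ be uniform in $[0,1]$, all independent. The \emph{Glauber dynamics} for a law $\nu$ obtains $X_t$ from $X_{t-1}$ by setting
\[
  X_t(e_t)=\one\{\xi_t\le\pi^\nu_{e_t}(X_{t-1})\}.
\]
It preserves $\nu$. Let $\zeta_t(e)$ be the variable $\xi_s$ used at the last update of $e$ up to time $t$, or an extra independent uniform variable if there has been no update. Then
\[
  Y^q_t(e)=\one\{\zeta_t(e)\le q\}
\]
defines a sample $Y_t^q$ from $\cG(n,q)$ for each $t$ and $q$. These graphs do not depend on $\nu$.

Since $0\le\varphi_\beta'(p)<1$, we can fix $\theta<1$ and $0<a_0<\min(p,1-p)$ such that $|\varphi_\beta(q)-p|\le\theta|q-p|$ whenever $|q-p|\le a_0$. Set
\[
  a_{k+1}=\theta a_k+2\delta,\qquad a=a_{n-1}.
\]
For large $n$ we have $a_k\le a_0$ for all $k$, and $a=O(\delta)$. A \emph{good box} is a set $\{x:y^-\le x\le y^+\}$, where $y^\pm$ is $(p\pm a)$-typical. Let $\Gamma$ be the union of all good boxes.

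\begin{proposition}\label{prop:sandwich}
Let $\nu\le2\mu$ be a law under which $\max_e|\pi^\nu_e-m_e|\le\delta$ w.o.p. Start its Glauber dynamics from $X_0\sim\nu$, independently of the updates. Then w.o.p.\ $\{x:Y^{p-a}_{n^4}\le x\le Y^{p+a}_{n^4}\}$ is a good box and contains $X_{n^4}$. In particular, taking $\nu=\mu$, we have $X\in\Gamma$ w.o.p.
\end{proposition}

\begin{proof}
By Lemmas \ref{lem:typical} and \ref{lem:crude} and a union bound, the following hold w.o.p.\ for all $e$, all $t\le n^4$ and all $0\le k<n$:
\begin{enumerate}
\item[(i)] $|m_e(X_t)-p|\le a_0/2$ and $|\pi^\nu_e(X_t)-m_e(X_t)|\le\delta$;
\item[(ii)] $Y^{p\pm a_k}_t$ is $(p\pm a_k)$-typical;
\item[(iii)] $e$ is updated during $(kn^3,(k+1)n^3]$.
\end{enumerate}
For (iii), each failure has probability $(1-1/\binom n2)^{n^3}\le e^{-n}$. On this event we prove by induction on $k$ that
\begin{equation}\label{eq:induction}
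  |\pi^\nu_e(X_t)-p|\le a_k\qquad\text{for all $e$ and all } kn^3\le t\le n^4 .
\end{equation}
The case $k=0$ follows from (i). Assume \eqref{eq:induction} and let $(k+1)n^3\le t\le n^4$. By (iii), the last update of each $e$ compared $\zeta_t(e)$ with a number in $[p-a_k,p+a_k]$. Therefore
\begin{equation}\label{eq:sandwich}
  Y^{p-a_k}_t\le X_t\le Y^{p+a_k}_t .
\end{equation}
Since $m_e$ is increasing and $\varphi$ is $1$-Lipschitz, (ii) gives
\[
  m_e(X_t)\le\varphi_\beta(p+a_k)+\delta\le p+\theta a_k+\delta ,
\]
and likewise $m_e(X_t)\ge p-\theta a_k-\delta$. Together with (i), this is \eqref{eq:induction} for $k+1$. Finally, take $k=n-1$ and $t=n^4$ in \eqref{eq:sandwich}. The law $\mu$ satisfies the hypothesis by \eqref{eq:boundary}.
\end{proof}

\begin{lemma}\label{lem:linear}
For all $x\in\Gamma$ and all pairs $e$,
\[
  m_e(x)=p+O(\delta),\qquad \frac{S_D(x)}{|D|}=p+O(\delta),\qquad \sum_{e'\in D}\partial_em_{e'}(x)=\lambda_D\one\{e\in D\}+O(\delta).
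\]
\end{lemma}

\begin{proof}
The statistics in \eqref{eq:typical} are increasing and $a=O(\delta)$. So on a good box they are within $O(\delta)$ of $2\sH'(p)$, $\kappa_D(p)$ and $p$, respectively. This gives the first two claims. By \eqref{eq:J}, also $h_{e'}(x^{\pm e})=2\sH'(p)+O(\delta)$, and the mean value theorem gives
\[
  \partial_em_{e'}(x)=\big(p(1-p)+O(\delta)\big)\,\partial_eh_{e'}(x).
\]
These terms are nonnegative, so their sum over $e'\in D$ is $(p(1-p)+O(\delta))k^D_e(x)$. For $e\in D$ this is $\lambda_D+O(\delta)$. If $e\notin D$, then $D$ consists of $n-1$ pairs of which two meet $e$, so $k^D_e(x)=O(1/n)$ by \eqref{eq:J}.
\end{proof}

\subsection{Covariance via a stationary coupling}

The next proposition is the key step.

\begin{proposition}\label{prop:cov}
Let $R$ and $g$ be functions of graphs with $|R|\le n^3$ and $|g|\le2$. Suppose that on $\Gamma$ we have $|\partial_eR|\le r\le1$ and $|\partial_eg|\le\gamma_e\le\delta$ for every $e$. Then
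\[
  \big|\Cov[R(X),g(X)]\big|\le Cr\sum_e\gamma_e+O(n^{-1}).
\]
\end{proposition}

\begin{proof}
Let $\ell=1+(g-\E[g(X)])/8$, which takes values in $[\frac12,\frac32]$, and let $\nu=\ell\mu$. If $\cut{x-p}<\eta/2$, then $\pi^\nu_e(x)=\varphi(h_e(x)+\partial_e\log\ell(x))$, and $|\partial_e\log\ell|\le|\partial_eg|$. Since $\nu\le2\mu$, it follows that w.o.p.\ under $\nu$,
\begin{equation}\label{eq:tilt}
  |\pi^\nu_e-m_e|\le\gamma_e\qquad\text{for all } e .
\end{equation}
So Proposition \ref{prop:sandwich} applies to both $\mu$ and $\nu$.

Run the dynamics for $\mu$ and $\nu$ with the same $(e_t,\xi_t)$. This chain on pairs of graphs sends couplings of $\mu$ and $\nu$ to couplings. Hence some coupling is stationary: take a limit point of the Ces\`aro averages of the laws of the chain started from $\mu\otimes\nu$. Start from such a coupling, and let $(X,X')$ be the state at time $n^4$. By Proposition \ref{prop:sandwich}, w.o.p.\ $X$ and $X'$ lie in the \emph{same} good box.

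On that event, change $X$ into $X'$ by flipping the edges where they differ, one at a time. This path stays in the box, and its length is the Hamming distance $\dHam=\dHam(X,X')$. The hypothesis on $R$, and Lemma \ref{lem:linear} with $D$ the set of all pairs, give
\begin{equation}\label{eq:path}
  |R(X)-R(X')|\le r\,\dHam,\qquad \sum_e|m_e(X)-m_e(X')|\le(\lambda+C\delta)\,\dHam .
\end{equation}
For the second bound we also used that each $m_e$ is increasing.

Now make one more step. Updating $e$ erases any disagreement at $e$, and then creates one with probability $|\pi^\mu_e(X)-\pi^\nu_e(X')|$. By stationarity the expected distance does not change. With \eqref{eq:boundary}, \eqref{eq:tilt} and \eqref{eq:path}, this yields
\[
  \E[\dHam]=\E\sum_e|\pi^\mu_e(X)-\pi^\nu_e(X')|\le(\lambda+C\delta)\,\E[\dHam]+\sum_e\gamma_e+O(n^{-1}).
\]
As $\lambda<1$, we get $\E[\dHam]\le C\sum_e\gamma_e+O(n^{-1})$. Finally $\Cov[R(X),g(X)]=8\,\E[R(X')-R(X)]$, and the first bound in \eqref{eq:path} completes the proof.
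\end{proof}

\section{Stein's method}\label{sec:stein}

We use the following form of Stein's lemma \cite[Lemmas 2.3 and 2.4]{CGS}. If $\psi$ is $1$-Lipschitz or the indicator of a half-line $(-\infty,s]$, there is an absolutely continuous $f$ with
\begin{equation}\label{eq:stein}
  f'(w)-wf(w)=\psi(w)-\E[\psi(Z)]\ \text{ a.e.},\qquad |f|\le2,\qquad |f'|\le2 .
\end{equation}
We also use the function $\chi(w)=\max(-1,\min(w,1))$, which satisfies $|w|\le1+w\chi(w)$.

\subsection{Quantitative CLTs for edge count and vertex degree}

Write
\[
  \sigma^2=\frac{p(1-p)|D|}{1-\lambda_D},\qquad W=\frac{S_D(X)-\E[S_D(X)]}{\sigma}.
\]
For the two choices of $D$, these are the normalized variables in Theorems \ref{thm:global} and \ref{thm:local}. In both cases $2/\sigma\le\delta$ for large $n$.

\begin{proof}[Proof of Theorems \ref{thm:global} and \ref{thm:local}]
Let $f$ be any $2$-Lipschitz function with $|f|\le2$, and let $g=f(W)$, viewed as a function of the graph. Conditioning on the edges other than $e$ shows that
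\[
  \Cov[X(e)-\pi^\mu_e,\,g]=\E\big[\pi^\mu_e(1-\pi^\mu_e)\,\partial_eg\big]=\E\big[(1-X(e))\,\pi^\mu_e\,\partial_eg\big].
\]
If $e\in D$ and $X(e)=0$, then $\partial_eg=f(W+1/\sigma)-f(W)$. Sum over $e\in D$ and use \eqref{eq:boundary}. With
\[
  R=\sum_{e\in D}m_e-\lambda_DS_D,\qquad \tau=\sum_{e\in D}(1-X(e))\,m_e ,
\]
we obtain
\begin{equation}\label{eq:identity}
  (1-\lambda_D)\,\sigma\,\E[Wf(W)]=\E\big[\tau\,\big(f(W+1/\sigma)-f(W)\big)\big]+\Cov[R,g]+O(n^{-1}).
\end{equation}
By Lemma \ref{lem:linear}, on $\Gamma$ we have $\tau=(1-\lambda_D)\sigma^2(1+O(\delta))$ and $|\partial_eR|\le C\delta$ for all $e$. Proposition \ref{prop:cov}, with $\gamma_e=2/\sigma$ on $D$ and $\gamma_e=0$ elsewhere, gives $\Cov[R,g]=O(\delta|D|/\sigma)=O(\delta\sigma)$.

Let $W'=W+\xi/\sigma$, where $\xi$ is uniform in $[0,1]$ and independent of $X$. Dividing \eqref{eq:identity} by $(1-\lambda_D)\sigma$ gives
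\begin{equation}\label{eq:ibp}
  \E[Wf(W)]=\sigma\,\E\big[f(W+1/\sigma)-f(W)\big]+O(\delta)=\E[f'(W')]+O(\delta),
\end{equation}
uniformly in $f$. Taking $f=\chi$ shows that $\E|W|\le C$. Since $|W'f(W')-Wf(W)|\le(2+2|W|)/\sigma$, we may replace $W$ by $W'$ on the left of \eqref{eq:ibp}. As $W'$ has a density, \eqref{eq:stein} now gives $\dW(W',Z)+\dK(W',Z)\le C\delta$. Finally $W\le W'\le W+1/\sigma$ and $Z$ has a bounded density, so replacing $W'$ by $W$ changes each distance by at most $1/\sigma\le\delta$.
\end{proof}

\subsection{Subgraph counts}

This last subsection recovers \cite[Corollaries 1.2 and 1.4]{Win}; it is not needed for the theorems above. Fix a graph $G$ with $\sv$ vertices and $\se\ge1$ edges. Let $\sN^v_G(x)$ count the homomorphisms from $G$ to $x$ whose image contains $v$.

\begin{corollary}\label{cor:subgraph}
We have
\[
  \dW\Big(\frac{\sN_G(X)-\E[\sN_G(X)]}{2\se p^{\se-1}n^{\sv-2}\sigma_n},Z\Big)\le C\delta,\qquad
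  \dW\Big(\frac{\sN^v_G(X)-\E[\sN^v_G(X)]}{2\se p^{\se-1}n^{\sv-2}\varsigma_n},Z\Big)\le C\sqrt\delta .
\]
\end{corollary}

\begin{proof}
The increasing function $n^{2-\sv}\partial_e\sN_G$ is the local field of the Hamiltonian $n^{-\sv}\sN_G$. By the proof of Lemma \ref{lem:typical}, it is w.o.p.\ within $\delta$ of $2\se q^{\se-1}$ under $\cG(n,q)$. Add this condition to \eqref{eq:typical}; no proof changes.

Let $R=n^{2-\sv}\sN-2\se p^{\se-1}S_D$, where $\sN$ is $\sN_G$ or $\sN^v_G$ according to the choice of $D$. If $e\in D$, then $\partial_e\sN=\partial_e\sN_G$, so $|\partial_eR|\le C\delta$ on $\Gamma$. If $e\notin D$, then $|\partial_eR|\le C/n$, since three vertices of the image are prescribed.

Apply Proposition \ref{prop:cov} to $g=\chi((R-\E R)/s)$, with $s=n\delta$ in the global case and $s=\sqrt{n\delta}$ in the local case. We may take $\gamma_e=C\delta/s$ on $D$ and $\gamma_e=C/(ns)$ elsewhere. In both cases $\gamma_e\le\delta$ and $\delta\sum_e\gamma_e\le Cs$. Therefore
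\[
  \E|R-\E R|\le s+\Cov[R,g]\le Cs .
\]
So each normalized count is within $Cs/\sigma$ of $W$ in $L^1$, and Theorems \ref{thm:global} and \ref{thm:local} finish the proof.
\end{proof}

\begin{thebibliography}{FLSZ24}

\bibitem[BBL22]{BBL}
A.~D. Barbour, G.~Brightwell and M.~Luczak.
Long-term concentration of measure and cut-off.
\emph{Stochastic Process. Appl.} 152, 2022.

\bibitem[BBS11]{BBS}
S.~Bhamidi, G.~Bresler and A.~Sly.
Mixing time of exponential random graphs.
\emph{Ann. Appl. Probab.} 21:2146--2170, 2011.

\bibitem[BCM24]{BCM}
A.~Bianchi, F.~Collet and E.~Magnanini.
Limit theorems for exponential random graphs.
\emph{Ann. Appl. Probab.} 34, 2024.

\bibitem[BNN24]{BNN}
G.~Bresler, D.~Nagaraj and E.~Nichani.
Metastable mixing of Markov chains: efficiently sampling low temperature exponential random graphs.
\emph{Ann. Appl. Probab.} 34:517--554, 2024.

\bibitem[CD13]{CD}
S.~Chatterjee and P.~Diaconis.
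Estimating and understanding exponential random graph models.
\emph{Ann. Statist.} 41:2428--2461, 2013.

\bibitem[CGS11]{CGS}
L.~H.~Y. Chen, L.~Goldstein and Q.-M. Shao.
\emph{Normal Approximation by Stein's Method}.
Springer, 2011.

\bibitem[Dob70]{Dob}
R.~L. Dobrushin.
Prescribing a system of random variables by conditional distributions.
\emph{Theory Probab. Appl.} 15:458--486, 1970.

\bibitem[FLSZ24]{FLSZ}
X.~Fang, S.-H. Liu, Q.-M. Shao and Y.-K. Zhao.
Normal approximation for exponential random graphs.
arXiv:2404.01666, 2024.

\bibitem[F\"ol82]{Fol}
H.~F\"ollmer.
A covariance estimate for Gibbs measures.
\emph{J. Funct. Anal.} 46:387--395, 1982.

\bibitem[Hol74]{Hol}
R.~Holley.
Remarks on the FKG inequalities.
\emph{Comm. Math. Phys.} 36:227--231, 1974.

\bibitem[LLL26]{LLL}
H.-L. Liu, S.-H. Liu and D.~Lu.
Fluctuations of subgraph counts in exponential random graphs.
arXiv:2610.28078, 2026.

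\bibitem[Lov12]{Lov}
L.~Lov\'asz.
\emph{Large Networks and Graph Limits}.
American Mathematical Society, 2012.

\bibitem[McD89]{McD}
C.~McDiarmid.
On the method of bounded differences.
In \emph{Surveys in Combinatorics}, 148--188. Cambridge University Press, 1989.

\bibitem[MW26]{MW}
Satyaki Mukherjee and V.~Winstein.
Approximate FKG inequalities for phase-bound spin systems, with applications to central limit theorems for exponential random graphs.
arXiv:2601.07169, 2026.

\bibitem[MX23]{MX}
Sumit Mukherjee and Y.~Xu.
Statistics of the two star ERGM.
\emph{Bernoulli} 29, 2023.

\bibitem[MZ26]{MZ}
J.-S. Miao and Y.-K. Zhao.
Quantitative non-Gaussian and Gaussian approximation for exponential random graphs in the single-phase critical regime.
arXiv:2611.05318, 2026.

\bibitem[RR19]{RR}
G.~Reinert and N.~Ross.
Approximating stationary distributions of fast mixing Glauber dynamics, with applications to exponential random graphs.
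\emph{Ann. Appl. Probab.} 29, 2019.

\bibitem[SS20]{SS}
H.~Sambale and A.~Sinulis.
Logarithmic Sobolev inequalities for finite spin systems and applications.
\emph{Bernoulli} 26, 2020.

\bibitem[Ste86]{Stein}
C.~Stein.
\emph{Approximate Computation of Expectations}.
Institute of Mathematical Statistics, 1986.

\bibitem[Win25a]{WinC}
V.~Winstein.
Concentration via metastable mixing, with applications to the supercritical exponential random graph model.
arXiv:2503.07571, 2025.

\bibitem[Win25b]{Win}
V.~Winstein.
Quantitative central limit theorems for exponential random graphs.
arXiv:2507.10531, 2025.

\end{thebibliography}

\end{document}
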